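\documentclass[12pt]{amsart}

\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\vb}[1]{{\mathbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\mathbb{V}}

\title[Finitely generated equational classes]
      {Finitely generated equational classes and the Shifting Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 A variety is \emph{finitely generated} if it consists of all models of the
 identities of one finite algebra. Aichinger and Mayr proved that this
 property passes to all subvarieties when the algebra has an edge term.
 We give a short, self-contained proof of their theorem. It applies Gumm's
 Shifting Lemma to three congruences of a free algebra, and it needs neither
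 clonoids nor the representation theorem for subpowers of algebras with an
 edge term. The same proof shows that every subvariety of a finitely
 generated congruence modular variety is finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

The identities that hold in an algebra $\ab{A}$ define a class
$\Var(\ab{A})$ of algebras of the same type, the \emph{variety generated
by $\ab{A}$}. The varieties that arise in this way from finite algebras are
called \emph{finitely generated}. For instance, the cyclic group of order
$6$ generates the variety of abelian groups of exponent dividing $6$, and
each of the four subvarieties is again generated by a finite group. One may
ask which finite algebras $\ab{A}$ behave in the same way:
\begin{equation} \label{eq:prop}
  \text{Each variety contained in $\Var(\ab{A})$ is generated by a finite algebra.}
\end{equation}
Finite groups do, by the work of Oates and Powell~\cite{OP}, and so do finite
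rings, by that of Kruse and L'vov~\cite{Kr,Lv}. J\'onsson's Lemma
\cite[Corollary~IV.6.10]{BS} settles the case that $\Var(\ab{A})$ is
congruence distributive. On the other hand, \eqref{eq:prop} fails for
Murskii's three-element groupoid~\cite{OV} and for the five-element Brandt
semigroup~\cite{Le}.

Aichinger and Mayr~\cite{AM} proved~\eqref{eq:prop} for all finite algebras
with an edge term, a notion due to Berman, Idziak, Markovi\'c, McKenzie,
Valeriote, and Willard~\cite{BI}. For $k \ge 2$, consider the sets
\begin{equation} \label{eq:sets}
   \{1,2\},\ \{1,3\},\ \{4\},\ \ldots,\ \{k+1\}
\end{equation}
(only the first two if $k=2$). A $(k+1)$-ary term $e$ is an \emph{edge term}
of $\ab{A}$ if, for each set $S$ in this list, $\ab{A}$ satisfies
\begin{equation} \label{eq:edge}
   e(z_1,\ldots,z_{k+1}) \approx x, \quad
   \text{where $z_i$ is $y$ for $i \in S$, and $x$ for $i \notin S$.}
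\end{equation}
Groups, quasigroups, lattices, and all their expansions have such a term.

In this note, we give a short proof of the two main theorems of~\cite{AM}.
The proof works equally well when $\Var(\ab{A})$ is \emph{congruence
modular}, that is, when all its members have modular congruence lattices.
The type of $\ab{A}$ is arbitrary and may be infinite.

\begin{thm} \label{thm:acc}
  Suppose that the finite algebra $\ab{A}$ has an edge term or generates a
  congruence modular variety. Then the subvarieties of $\Var(\ab{A})$
  satisfy the ascending chain condition.
\end{thm}

\begin{thm} \label{thm:fg}
  Suppose that the finite algebra $\ab{A}$ has an edge term or generates a
  congruence modular variety. Then each subvariety of $\Var(\ab{A})$ is
  generated by one finite algebra.
\end{thm}

For edge terms, these are Theorems~1.1 and~1.2 of~\cite{AM}. An edge term
implies congruence modularity~\cite{BI}, but not conversely
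(cf.~\cite[Section~1]{AMM}), and we have not found the modular case in the
literature. We state both hypotheses because we treat each of them directly.
The bound on the number of subvarieties in \cite[Corollary~1.3]{AM} extends
as well.

\begin{cor} \label{cor:number}
  If $\ab{A}$ is as in Theorem~\ref{thm:fg}, then the lattice of
  subvarieties of $\Var(\ab{A})$ is finite or countably infinite.
\end{cor}

All three statements are proved in Section~\ref{sec:var}.

The proof in~\cite{AM} encodes an equational theory as a \emph{clonoid},
which is a family of subuniverses of powers of $\ab{A} \times \ab{A}$. To
compare two of these, it uses the representation of subpowers by forks and
small projections \cite[Corollary~3.9]{BI}, in the form of
\cite[Lemma~4.1]{AMM}. The projections are controlled by a bound on arities,
and the forks by a chain condition for upward closed sets of words. From
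that proof, and from its predecessors~\cite{Ai,AMM}, we keep the idea of
looking at the lexicographically first argument at which two functions
differ, together with a well-quasi-order on these arguments.

Our departure is to use that the $n$-variable identities of a subvariety
form a \emph{congruence} of the algebra of $n$-ary term functions, and not
merely a subuniverse of its square. Congruences can be compared by Gumm's
Shifting Lemma~\cite{Gu}, which follows from~\eqref{eq:edge} in a few lines.
One application of it replaces the representation theorem, the projections,
and the upward closed sets. Apart from the basic facts on free algebras
\cite[Chapter~II]{BS}, everything we use is proved below. We do not reprove
the descending chain condition for arbitrary clonoids
\cite[Theorem~5.3]{AM}, which our argument does not need.

\section{Preliminaries from universal algebra}

We first describe subvarieties by congruences. Let $\ab{A}$ be a finite
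algebra, and let $n \in \N = \{1,2,\ldots\}$. The $n$-ary term functions of
$\ab{A}$ form a finite subalgebra $\ab{F}_n$ of $\ab{A}^{A^n}$. For a
subvariety $W$ of $\Var(\ab{A})$, we put
\[
   \theta_n(W) := \{ (s^{\ab{A}}, t^{\ab{A}}) \mid
        s,t \text{ are $n$-ary terms and } W \models s \approx t \}.
\]
Terms that induce the same function on $\ab{A}$ are equal in $W$. Hence
$(s^{\ab{A}}, t^{\ab{A}})$ lies in $\theta_n(W)$ if and only if
$W \models s \approx t$. It follows that $\theta_n(W)$ is a congruence of
$\ab{F}_n$, and that $\ab{F}_n/\theta_n(W)$ is the free algebra of rank $n$
in $W$. If $W \subseteq W'$, then $\theta_n(W') \subseteq \theta_n(W)$.

For $m,n \ge 0$, a map $\sigma : A^m \to A^n$ is a \emph{coordinate map} if
there are indices $r_1,\ldots,r_n \in \{1,\ldots,m\}$ with
$\sigma(\vb{x}) = (x_{r_1},\ldots,x_{r_n})$ for all $\vb{x} \in A^m$.
An identity remains valid when variables are substituted for its variables.
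So for $m,n \in \N$ and every such $\sigma$,
\begin{equation} \label{eq:subst}
   (f,g) \in \theta_n(W) \ \Longrightarrow\
   (f \circ \sigma, g \circ \sigma) \in \theta_m(W).
\end{equation}

The hypothesis of our theorems enters only through the next lemma. The
modular case is due to Gumm. The edge term case is also known, since edge
terms imply modularity; our direct argument, which changes one position at a
time, is in the spirit of the modularity test of Dent, Kearnes, and
Szendrei~\cite{DKS}.

\begin{lem}[Shifting Lemma, cf.~\cite{Gu}] \label{lem:shift}
  Let $\ab{F}$ be an algebra that has an edge term or a modular congruence
  lattice, and let $\alpha,\beta,\gamma$ be congruences of $\ab{F}$ with
  $\beta \cap \gamma \subseteq \alpha$. If
  \[
     (f,g) \in \beta, \qquad (f',g') \in \alpha \cap \beta, \qquad
     (f,f'),\, (g,g') \in \gamma,
  \]
  then $(f,g) \in \alpha$.
\end{lem}

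\emph{Proof:}
If the congruence lattice is modular, then
\[
   (f,g) \in \beta \cap \bigl(\gamma \vee (\alpha \cap \beta)\bigr)
   = (\beta \cap \gamma) \vee (\alpha \cap \beta) \subseteq \alpha.
\]

Now let $e$ be the operation induced on $\ab{F}$ by a $(k+1)$-ary edge term.
Setting $y = x$ in~\eqref{eq:edge} gives $e(f,\ldots,f) = f$ and
$e(g,\ldots,g) = g$. Hence it suffices to show
$e(\vb{u}) \mathrel{\alpha} e(\vb{v})$ for all
$\vb{u},\vb{v} \in \{f,g\}^{k+1}$ that differ in a single position $i$.
Choose a set $S$ from~\eqref{eq:sets} with $i \in S$. Form $\vb{u}'$ and
$\vb{v}'$ from $\vb{u}$ and $\vb{v}$ by replacing $f$ with $f'$ and $g$ with
$g'$ in the positions belonging to $S$.

Modulo $\beta$, the tuple $\vb{u}'$ has $f'$ in the positions of $S$ and $f$
elsewhere, while $\vb{u}$ has $f$ everywhere. By~\eqref{eq:edge}, both
$e(\vb{u}')$ and $e(\vb{u})$ are therefore $\beta$-related to $f$. Modulo
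$\gamma$, the tuples $\vb{u}$ and $\vb{u}'$ coincide. Thus
$(e(\vb{u}), e(\vb{u}')) \in \beta \cap \gamma \subseteq \alpha$, and in the
same way $(e(\vb{v}), e(\vb{v}')) \in \alpha$. Finally, $\vb{u}'$ and
$\vb{v}'$ agree outside position $i$, where their entries are $f'$ and $g'$.
Since $(f',g') \in \alpha$, we obtain
$e(\vb{u}) \mathrel{\alpha} e(\vb{u}') \mathrel{\alpha} e(\vb{v}')
 \mathrel{\alpha} e(\vb{v})$. \qed

\section{Preliminaries from order theory}

The lemma of this section is a relative of Higman's Theorem~\cite{Hi}. In
substance it is \cite[Lemmas~3.2 and~3.4]{AMM}, and it also appears, in the
language of ordered surjections, in~\cite{SS,Kra}. We follow the proof
in~\cite{AMM}, which uses the minimal bad sequences of
Nash-Williams~\cite{NW}. However, we define the order by the property that
we will need, and so we do not have to keep track of first occurrences of
letters.

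Let $A$ be a finite linearly ordered set, and let $<$ denote the
lexicographic order on each $A^n$. We regard tuples as words over $A$, and
we admit the empty word.

\begin{de}
  For $\vb{a} \in A^m$ and $\vb{b} \in A^n$, we write
  $\vb{a} \preceq \vb{b}$ if there is a coordinate map
  $\sigma : A^m \to A^n$ such that $\sigma(\vb{a}) = \vb{b}$, and
  $\sigma(\vb{x}) < \sigma(\vb{y})$ whenever $\vb{x} < \vb{y}$.
\end{de}

This relation is reflexive and transitive. For all words $\vb{u},\vb{v}$ and
all $c \in A$, we have:
\begin{align}
  &\text{If $c$ occurs in $\vb{u}$, then $\vb{u} \preceq \vb{u}c$.}
     \label{eq:repeat} \\
  &\text{If $\vb{u} \preceq \vb{v}$, then $\vb{u}c \preceq \vb{v}c$.}
     \label{eq:append}
\end{align}
For~\eqref{eq:repeat}, take $\vb{x} \mapsto (\vb{x}, x_r)$, where $u_r = c$.
For~\eqref{eq:append}, take $(\vb{x},z) \mapsto (\sigma(\vb{x}), z)$, where
$\sigma$ witnesses $\vb{u} \preceq \vb{v}$. Both maps preserve $<$.

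\begin{lem}[{cf.~\cite[Lemmas~3.2 and~3.4]{AMM}}] \label{lem:wqo}
  For every infinite sequence $\vb{a}_1, \vb{a}_2, \ldots$ of words over
  $A$, there are $i < j$ with $\vb{a}_i \preceq \vb{a}_j$.
\end{lem}

\emph{Proof:}
Call an infinite sequence \emph{bad} if there are no such $i<j$, and suppose
that bad sequences exist. Let $B \subseteq A$ be minimal such that some bad
sequence uses only letters from $B$. Choose words
$\vb{w}_1, \vb{w}_2, \ldots$ successively, each $\vb{w}_i$ as short as
possible subject to $\vb{w}_1,\ldots,\vb{w}_i$ being the beginning of a bad
sequence over $B$. The resulting sequence is bad. In particular, its members
are distinct, so there are $c \in B$ and an infinite set $I \subseteq \N$
such that $\vb{w}_i$ has the form $\vb{u}_i c$ for all $i \in I$.

By~\eqref{eq:append}, the sequence $(\vb{u}_i)_{i \in I}$ is bad. By the
minimality of $B$, only finitely many $\vb{u}_i$ avoid the letter $c$. We
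delete their indices from $I$, and list the remaining ones as
$i_1 < i_2 < \cdots$. Now~\eqref{eq:repeat} gives
$\vb{u}_i \preceq \vb{w}_i$ for all $i \in I$. Hence
\[
   \vb{w}_1, \ldots, \vb{w}_{i_1 - 1}, \vb{u}_{i_1}, \vb{u}_{i_2}, \ldots
\]
is bad, because $\vb{w}_r \preceq \vb{u}_i$ with $r < i_1$ and $i \in I$
would imply $\vb{w}_r \preceq \vb{w}_i$. Since $\vb{u}_{i_1}$ is shorter
than $\vb{w}_{i_1}$, this contradicts the choice of $\vb{w}_{i_1}$. \qed

\section{Varieties} \label{sec:var}

We now combine the two lemmas. Let $\ab{A}$ be as in Theorem~\ref{thm:acc},
and fix a linear order on $A$. Each $\ab{F}_n$ lies in $\Var(\ab{A})$, so it
has an edge term or a modular congruence lattice, and Lemma~\ref{lem:shift}
applies to it. The \emph{first difference} of two distinct functions
$f,g : A^n \to A$ is the lexicographically least $\vb{a} \in A^n$ with
$f(\vb{a}) \ne g(\vb{a})$.

\medskip

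\emph{Proof of Theorem~\ref{thm:acc}:}
Suppose that $V_1 \subsetneq V_2 \subsetneq \cdots$ are subvarieties of
$\Var(\ab{A})$. For each $i$, some identity holds in $V_i$ and fails in
$V_{i+1}$. So we can fix $n_i \in \N$ such that the finite set
\[
   D_i := \theta_{n_i}(V_i) \setminus \theta_{n_i}(V_{i+1})
\]
is nonempty. Each pair in $D_i$ consists of two distinct functions. Choose
$(f_i,g_i) \in D_i$ whose first difference $\vb{a}_i \in A^{n_i}$ is as
large as possible.

Since $A$ is finite, the pair $(f_i(\vb{a}_i), g_i(\vb{a}_i))$ is the same
for infinitely many $i$. Among these indices, Lemma~\ref{lem:wqo} yields
$i < j$ with $\vb{a}_i \preceq \vb{a}_j$. Let
$\sigma : A^{n_i} \to A^{n_j}$ be a coordinate map witnessing this, and put
\[
   n := n_i, \qquad \vb{a} := \vb{a}_i, \qquad
   f' := f_j \circ \sigma, \qquad g' := g_j \circ \sigma.
\]
We consider the following three congruences of $\ab{F}_n$:
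\begin{align*}
   \alpha &:= \theta_n(V_{i+1}), \\
   \beta  &:= \{ (p,q) \in \theta_n(V_i) \mid
                 p(\vb{x}) = q(\vb{x}) \text{ for all } \vb{x} < \vb{a} \}, \\
   \gamma &:= \{ (p,q) \in F_n \times F_n \mid p(\vb{a}) = q(\vb{a}) \}.
\end{align*}
They satisfy the hypotheses of Lemma~\ref{lem:shift}:
\begin{enumerate}
  \item $\beta \cap \gamma \subseteq \alpha$. A pair in
        $(\beta \cap \gamma) \setminus \alpha$ would lie in $D_i$ and have
        its first difference above $\vb{a}$, contrary to the choice of
        $(f_i,g_i)$.
  \item $(f_i,g_i) \in \beta$, because this pair lies in $\theta_n(V_i)$ and
        has first difference $\vb{a}$.
  \item $(f',g') \in \alpha \cap \beta$. Indeed, \eqref{eq:subst} and
        $j \ge i+1$ give
        $(f',g') \in \theta_n(V_j) \subseteq \alpha \subseteq \theta_n(V_i)$.
        If $\vb{x} < \vb{a}$, then $\sigma(\vb{x}) < \vb{a}_j$, and so
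        $f'(\vb{x}) = g'(\vb{x})$.
  \item $(f_i,f'), (g_i,g') \in \gamma$, because
        $f'(\vb{a}) = f_j(\vb{a}_j) = f_i(\vb{a})$ and
        $g'(\vb{a}) = g_j(\vb{a}_j) = g_i(\vb{a})$.
\end{enumerate}
Therefore $(f_i,g_i) \in \alpha$, which contradicts $(f_i,g_i) \in D_i$. \qed

\medskip

\emph{Proof of Theorem~\ref{thm:fg}:}
Let $W$ be a subvariety of $\Var(\ab{A})$, and let
$\ab{B}_n := \ab{F}_n/\theta_n(W)$ be its free algebra of rank $n$. Each
$\ab{B}_n$ is finite and is a homomorphic image of $\ab{B}_{n+1}$, so
\[
   \Var(\ab{B}_1) \subseteq \Var(\ab{B}_2) \subseteq \cdots \subseteq W.
\]
By Theorem~\ref{thm:acc}, there is an $m$ such that $\Var(\ab{B}_m)$ contains
all $\ab{B}_n$. Every identity of $\ab{B}_m$ then holds in all free algebras
of finite rank in $W$, and hence in $W$. Thus $W = \Var(\ab{B}_m)$. \qed

\medskip

\emph{Proof of Corollary~\ref{cor:number}:}
By the preceding proof, each subvariety is generated by a quotient of one of
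the finite algebras $\ab{F}_1, \ab{F}_2, \ldots$, and there are only
countably many such quotients. \qed

\end{document}
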